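\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\Lap}{\textnormal{Laplace}}
\newcommand{\dto}{\rightarrow_{d}}

\begin{document}

\title{The Laplace Distribution and the Converse of the Transfer Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which centered sequences of independent random variables have geometric sums that converge to the Laplace distribution. Nothing is assumed about moments, negligibility, or the norming function. Either the partial sums satisfy the central limit theorem with norming regularly varying of index $\frac12$, or the norming is slowly varying and the partial sums themselves converge to the Laplace law. For infinitesimal summands we prove the corresponding dichotomy for a large class of random indices and for every limit law with an exponential moment. As corollaries, we obtain a Lindeberg--Feller theorem for geometric sums and a converse to R\'{e}nyi's theorem.
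\end{abstract}

\maketitle

\section{Background and Introduction}

Since the work of Gnedenko and Fahim \cite{GnFa}, limit laws for random sums have usually been obtained by transferring a limit law for ordinary sums. Let $X_1,X_2,\ldots$ be independent random variables with partial sums $S_n$. Let $N_\lambda$, $\lambda>1$, be positive integer-valued random variables, independent of the $X_n$, such that $N_\lambda/\lambda\dto T$ as $\lambda\to\infty$, where $T>0$. For a positive function $a$, write $a\in\RV_H$ if $a(c\lambda)/a(\lambda)\to c^H$ locally uniformly in $c\in(0,\infty)$. (The uniformity is automatic for measurable $a$ \cite{BGT}.) Conditioning on $N_\lambda$ gives the transfer theorem
\begin{equation}\label{transfer}
a\in\RV_H\ \text{ and }\ \frac{S_n}{a(n)}\dto Y\qquad\Longrightarrow\qquad \frac{S_{N_\lambda}}{a(\lambda)}\dto T^HY,
\end{equation}
with $Y$ independent of $T$. Throughout, $Z$ denotes a standard normal variable independent of $T$.

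The best known case is the \emph{geometric} one, in which $\Prob\{N_\lambda=n\}=p(1-p)^{n-1}$ with $p=1/\lambda$, and $T\sim\textrm{Exponential}(1)$. The variable $b\sqrt{2T}\,Z$ then has the $\Lap(0,b)$ distribution, with density $\frac1{2b}e^{-|x|/b}$ and characteristic function $(1+b^2\xi^2)^{-1}$. This explains why the Laplace law attracts geometric sums \cite{KKP}. Toda \cite{Tod} gave sufficient conditions of Lindeberg type for summands that are not identically distributed. Pike and Ren \cite{PiRe} developed Stein's method for the Laplace distribution in order to bound the error, and further bounds appear in \cite{Dob,Gau,DGS}.

In this paper we ask which sequences have a Laplace limit in the first place. Sz\'{a}sz \cite{Sza} studied necessary conditions for the convergence of general random sums by means of randomly stopped limit processes (see also \cite{GnKo}), but, as Toda observes, that theory does not supply explicit criteria for geometric sums. The partial inverse of the transfer theorem due to Korolev and Zeifman \cite{KoZe} assumes a limit law for the ordinary sums and draws conclusions about the index and the constants. Our problem is the opposite one. The index is known, and the behavior of the ordinary sums has to be recovered from a single limit law, which averages them over all times.

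Some centering is needed, since a deterministic sequence $S_n$ can be arranged to have any limiting empirical distribution. Let $\ell(Y)=2\int_{1/4}^{3/4}F_Y^{-1}(u)\,du$ be the interquartile mean of $Y$. We call the summands \emph{centered} if at least one of the following holds as $\lambda\to\infty$.
\begin{itemize}
\item[(C1)] $\max_{\varepsilon\lambda\le n\le\lambda/\varepsilon}|\ell(S_n)|=o(a(\lambda))$ for every $\varepsilon\in(0,1)$.
\item[(C2)] $\E[X_n]=0$ for all $n$, and $\E[S_{N_\lambda}^2]=O(a(\lambda)^2)$.
\end{itemize}
Condition (C1) holds for symmetric summands, and any sequence can be made to satisfy it by subtracting constants from the $X_n$. Condition (C2) covers the settings of \cite{Tod} and \cite{PiRe}.

We begin in Section 2 by extracting subsequential limits of the partial sums. In Section 3 we show that light tails restrict these limits severely, and in Section 4 we pass from subsequences to the whole sequence. The main result is

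\begin{thm}\label{1.1}
Let $X_1,X_2,\ldots$ be independent and centered, let $N_\lambda$ be geometric, and let $a$ be any positive function. Then $S_{N_\lambda}/a(\lambda)\dto\Lap(0,b)$ if and only if one of the following holds.
\begin{itemize}
\item[(i)] $a\in\RV_{1/2}$ and $S_n/a(n)\dto\mathcal N(0,2b^2)$.
\item[(ii)] $a\in\RV_0$ and $S_n/a(n)\dto\Lap(0,b)$.
\end{itemize}
\end{thm}

In case (ii) the sums change so slowly that the randomness of the index has no effect. This case does occur, but only with norming that grows more slowly than every power of $\lambda$. Outside of it, \emph{the Laplace limit theorem is equivalent to the central limit theorem with norming of index $\frac12$}.

The method extends to other indices, and the limit need not be specified in advance. We require that $T$ have no atoms and that $R(t)=-\log\Prob\{T>t\}$ satisfy
\begin{equation}\label{tail}
t^{\delta_0}\le R(t)<\infty\quad\text{and}\quad R(2t)\le K_0R(t)\qquad\text{for all large }t,
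\end{equation}
for some $\delta_0,K_0>0$. The gamma, Weibull, and inverse Gaussian laws all qualify, so negative binomial indices are included. We call the summands \emph{infinitesimal} if $\max_{n\le t\lambda}\Prob\{|X_n|>\varepsilon a(\lambda)\}\to0$ for all $t,\varepsilon>0$.

\begin{thm}\label{1.2}
Let $X_1,X_2,\ldots$ be independent, centered, and infinitesimal, and let $T$ be atomless and satisfy \eqref{tail}. Let $W$ be nondegenerate with $\E[e^{\eta|W|}]<\infty$ for some $\eta>0$. Then $S_{N_\lambda}/a(\lambda)\dto W$ if and only if one of the following holds.
\begin{itemize}
\item[(i)] There are $\sigma,H>0$ with $W=_d\sigma T^HZ$, $a\in\RV_H$, and $S_n/a(n)\dto\mathcal N(0,\sigma^2)$.
\item[(ii)] $a\in\RV_0$ and $S_n/a(n)\dto W$.
\end{itemize}
\end{thm}

For geometric sums, the exponential moment forces $H\le\frac12$ in (i). The Laplace law is therefore the extreme member of the one-parameter family of light-tailed limits that geometric summation can create. We will see that the exponential moment cannot be replaced by $\E[e^{|W|^\gamma}]<\infty$ for any $\gamma<1$.

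Finally, we specialize to summands with finite variances. Recall that with $B_n^2=\Var(S_n)$, Lindeberg's condition says that $B_n^{-2}\sum_{i\le n}\E[X_i^2;|X_i|>\varepsilon B_n]\to0$ for every $\varepsilon>0$.

\begin{thm}\label{1.3}
Let $X_1,X_2,\ldots$ be independent with mean zero, let $N_\lambda$ be geometric, and suppose that $v(\lambda)^2=\E[S_{N_\lambda}^2]\in(0,\infty)$ for all $\lambda>1$. Then $S_{N_\lambda}/v(\lambda)\dto\Lap(0,2^{-1/2})$ if and only if either
\begin{itemize}
\item[(i)] $B_n^2$ is regularly varying of index $1$ and Lindeberg's condition holds, or
\item[(ii)] $B_n^2$ is slowly varying and $S_n/B_n\dto\Lap(0,2^{-1/2})$.
\end{itemize}
In particular, if $B_n^2/n\to2b^2\in(0,\infty)$, then $p^{1/2}S_{N_\lambda}\dto\Lap(0,b)$ if and only if Lindeberg's condition holds.
\end{thm}

These results are qualitative: we do not obtain rates in the converse direction.

\section{Limit Families}

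In this section and the next, the summands are centered, $T$ is atomless and unbounded, and $S_{N_\lambda}/a(\lambda)\dto W$ with $W$ nondegenerate. We write $S(x)=S_{\lfloor x\rfloor}$, with $S_0=0$.

To treat the two centering conditions together, we let $\ell$ denote the interquartile mean under (C1) and the ordinary mean under (C2). In both cases $\ell(cY+d)=c\,\ell(Y)+d$ for $c>0$, the value of $\ell$ at a normal law is its mean, and
\begin{equation}\label{lip}
|\ell(Y)-\ell(Y')|\le\sqrt2\,\E[(Y-Y')^2]^{1/2}.
\end{equation}
For the interquartile mean, \eqref{lip} follows from the Cauchy--Schwarz inequality and the optimality of the quantile coupling. The interquartile mean is weakly continuous, and the mean is weakly continuous on any set of laws with bounded variances. Under (C2) we have
\[ \E[S(t\lambda)^2]\,\Prob\{N_\lambda\ge t\lambda\}\le\E[S_{N_\lambda}^2]=O(a(\lambda)^2), \]
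so the variances are bounded wherever we use this continuity.

The following compactness lemma is in the spirit of \cite{Sza}, and its symmetrization step is as in \cite{KoZe}. What matters for us is that part (c) holds for every $c$.

\begin{lem}\label{2.1}
Every sequence tending to infinity has a subsequence $\lambda_k$ for which there are a set $I\subseteq(0,\infty)$ with countable complement, random variables $Y_t$, $t\in I$, and a continuous function $\alpha:(0,\infty)\to(0,\infty)$ with the following properties.
\begin{itemize}
\item[(a)] $S(t_k\lambda_k)/a(\lambda_k)\dto Y_t$ whenever $t_k\to t\in I$. The law of $Y_t$ is weakly continuous on $I$, and $\ell(Y_t)=0$.
\item[(b)] For $s<t$ in $I$, $Y_t=_dY_s+Y_{s,t}$ with $Y_{s,t}$ independent of $Y_s$.
\item[(c)] $a(c\lambda_k)/a(\lambda_k)\to\alpha(c)$ locally uniformly, and $Y_{cT}=_d\alpha(c)W$ for all $c>0$. Here $Y_{cT}$ denotes the mixture of the laws of the $Y_t$ over $t=cT$.
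\item[(d)] If the laws of the $Y_t$ extend to a weakly continuous family on $(0,\infty)$, then $I=(0,\infty)$.
\item[(e)] If the summands are infinitesimal, then each $Y_t$ is infinitely divisible.
\end{itemize}
\end{lem}

\begin{proof}
Let $(S_n')$ be a copy of $(S_n)$, independent of everything else. By L\'{e}vy's inequality, for $u\le t$ and $x>0$,
\[ \Prob\{N_\lambda\ge t\lambda\}\,\Prob\{|S(u\lambda)-S'(u\lambda)|>x\}\le2\Prob\{|S_{N_\lambda}-S'_{N_\lambda}|>x\}\le4\Prob\{|S_{N_\lambda}|>x/2\}. \]
Since $\Prob\{T>t\}>0$, the variables $S(t_k\lambda_k)/a(\lambda_k)$ are tight after subtraction of their medians whenever $t_k\to t>0$. By the centering hypothesis they are themselves tight, and $\ell$ vanishes at each of their subsequential limits. Their increments are also tight. Consequently, a subsequential limit at one time is a convolution factor of a subsequential limit at a later time, when both are taken along the same subsequence.

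By a diagonal argument, we may assume that $S(r\lambda_k)/a(\lambda_k)\dto V_r$ for every rational $r>0$. Let $\psi_r$ be the characteristic function of $V_r$ and put $D(r)=\E|\psi_r(Z)|^2$. This function is nonincreasing. Let $I$ be the set of $t>0$ with $D(t-)=D(t+)$.

Suppose that $t_k\to t\in I$, and let $Y$, with characteristic function $\psi$, be a subsequential limit of $S(t_k\lambda_k)/a(\lambda_k)$. For rationals $r<t<r'$ we have $|\psi_{r'}|\le|\psi|\le|\psi_r|$ and $Y=_dV_r+\Delta_r$ with independent terms. If $\chi_r$ is the characteristic function of $\Delta_r$, then
\[ \E\left[|\psi_r(Z)|^2\left(1-|\chi_r(Z)|^2\right)\right]\le D(r)-D(r')\longrightarrow0\qquad(r\uparrow t,\ r'\downarrow t). \]
As $|\psi_r|\ge|\psi|\ge\frac12$ on a fixed neighborhood of $0$, the integral of $1-|\chi_r|^2$ over that neighborhood tends to zero. Hence $\Delta_r-m_r\to0$ in probability, where $m_r$ is a median of $\Delta_r$, and so $V_r+m_r\dto Y$. Since $\ell(V_r)=\ell(Y)=0$, it follows that $m_r\to0$. Thus the law of $Y$ is the limit of the law of $V_r$ as $r\uparrow t$, and it depends only on $t$. This defines $Y_t$ and proves the convergence in (a). Weak continuity follows because $t_k$ was an arbitrary sequence converging to $t$.

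We have also proved (b). For $t\in I$, the value $D(t\pm)$ is a continuous functional of the law of $Y_t$, so under the hypothesis of (d) the function $D$ has no jumps. Part (e) is Khintchine's theorem on null arrays \cite{Sato}.

For (c), let $c_k\to c>0$. Since $\Prob\{cT\in I\}=1$, part (a) and the extended continuous mapping theorem give $S_{N_{c_k\lambda_k}}/a(\lambda_k)\dto Y_{cT}$. On the other hand, $S_{N_{c_k\lambda_k}}/a(c_k\lambda_k)\dto W$. The ratio $a(c_k\lambda_k)/a(\lambda_k)$ is therefore bounded, and each of its limit points equals the unique $\alpha(c)\ge0$ with $Y_{cT}=_d\alpha(c)W$. This gives both the locally uniform convergence and the continuity of $\alpha$. If $\alpha(c)=0$, then $Y_t=0$ for arbitrarily large $t$. By (a) and (b), all $Y_t$ vanish, contradicting $Y_T=_dW$.
\end{proof}

We call any pair $((Y_t),\alpha)$ obtained in this way a \emph{limit family}. Note that $\alpha(1)=1$.

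\begin{rem*}
Properties (b) and (c) do not by themselves imply Theorem \ref{1.1}. Let $Y_t$ be the sum of $1+\Pi_t$ independent $\Lap(0,1)$ variables, where $\Pi$ is an independent unit rate Poisson process. For exponential $T$,
\[ \E[e^{i\xi Y_{cT}}]=\frac1{1+\xi^2}\,\E\left[\exp\left(-\frac{cT\xi^2}{1+\xi^2}\right)\right]=\frac1{1+(1+c)\xi^2}. \]
Thus $Y_{cT}$ is Laplace for every $c$, although $Y_t$ is neither normal nor constant in $t$. The dichotomy is therefore false for triangular arrays, and we will have to use the fact that all scales come from one sequence.
\end{rem*}

\section{The Effect of Light Tails}

Fix a limit family. We work in either of two settings.
\begin{itemize}
\item[(A)] The hypotheses of Theorem \ref{1.2} hold.
\item[(B)] $N_\lambda$ is geometric and $W\sim\Lap(0,2^{-1/2})$, with no infinitesimality.
\end{itemize}
In both settings \eqref{tail} holds. Hence $R$ grows at most polynomially, and $1+R(ct)$ is comparable to $1+R(t)$ for each fixed $c>0$. The letter $K$ denotes finite constants which may change from line to line.

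For $\eta>0$ and $t\in I$, put
\[ F(\eta)=\log\E[\cosh(\eta W)],\quad M_t(\pm\eta)=\E[e^{\pm\eta Y_t}],\quad \Lambda_t(\eta)=\log\left(M_t(\eta)M_t(-\eta)\right). \]
Then $\Lambda_t$ is the logarithmic moment generating function of the symmetrization of $Y_t$, so it is nonnegative and nondecreasing in $t$. By Lemma \ref{2.1}(c),
\begin{equation}\label{mix}
e^{F(\alpha(c)\eta)}=\tfrac12\,\E\left[M_{cT}(\eta)+M_{cT}(-\eta)\right]\ge\E\left[e^{\Lambda_{cT}(\eta)/2}\right].
\end{equation}
Restricting the last expectation to $\{cT>t\}$ gives
\begin{equation}\label{upper}
\Lambda_t(\eta)\le2F(\alpha(c)\eta)+2R(t/c).
\end{equation}
In particular $U(t)=\Var(Y_t)$ is finite, and it is nondecreasing by Lemma \ref{2.1}(b). From \eqref{lip} and Jensen's inequality,
\begin{equation}\label{mean}
|\E[Y_t]|\le\sqrt{2U(t)},\qquad M_t(\pm\eta)\le e^{\Lambda_t(\eta)+\eta|\E[Y_t]|}.
\end{equation}
Thus the $Y_t$ have locally bounded exponential moments, and $U$ is continuous on $I$. We extend $U$ to a right-continuous function on $[0,\infty)$. Lemma \ref{2.1}(c) also gives
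\begin{equation}\label{var}
\alpha(c)^2\,\E[W^2]\ge\E[U(cT)]\ge U(c)\,\Prob\{T>1\}.
\end{equation}

In setting (B) the $Y_t$ need not be infinitely divisible. The substitute is the following lemma, in which the second order Stein equation for the Laplace law becomes a renewal equation in time.

\begin{lem}\label{3.1}
In setting \textnormal{(B)}, each $Y_t$ is symmetric and $\alpha(c)^2\downarrow U(0)$ as $c\downarrow0$. Suppose that $\eta^2U(0)<2$. Then $t\mapsto M_t(\eta)$ extends to a finite, nondecreasing, right-continuous function $M$ on $[0,\infty)$, and for $s>0$,
\begin{equation}\label{jump}
\frac{M(s)}{M(s-)}\le1+\frac{\eta^2J(s)}{2-\eta^2U(0)},
\end{equation}
where $J(s)$ is the largest jump of $U$ in $(0,s]$. If $U(0)=0$, then each $Y_t$ is infinitely divisible.
\end{lem}

\begin{proof}
For each $\xi$, the Laplace transform of $t\mapsto\E[e^{i\xi Y_t}]$ is real by Lemma \ref{2.1}(c). By uniqueness of Laplace transforms, $Y_t$ is symmetric. Regarding $dU$ as a measure on $[0,\infty)$ with mass $U(0)$ at the origin, we obtain
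\[ \alpha(c)^2=\E[U(cT)]=\int_{[0,\infty)}e^{-t/c}\,dU(t), \]
which decreases to $U(0)$ as $c\downarrow0$. If $\eta^2U(0)<2$, then $\eta^2\alpha(c)^2<2$ for small $c$, and $M_t(\eta)=e^{\Lambda_t(\eta)/2}$ is finite by \eqref{upper}. The same is true for a slightly larger $\eta$, so $M_t(\eta)$ is continuous on $I$ and extends as claimed.

A $\Lap(0,b)$ variable $V$ satisfies $\E[f(V)]-f(0)=b^2\E[f''(V)]$ for smooth $f$ with integrable derivatives \cite[Theorem 1.1]{PiRe}. Taking $V=Y_{cT}$ and $f(x)=\cosh(\eta x)$, we get
\[ \int_{[0,\infty)}e^{-t/c}\,dM(t)-1=\frac{\eta^2}2\int_{[0,\infty)}e^{-t/c}\,dU(t)\int_{[0,\infty)}e^{-t/c}\,dM(t) \]
for all small $c$. Therefore $dM=\delta_{\{0\}}+\frac{\eta^2}2\,dU*dM$, where $\delta_{\{0\}}$ is the unit mass at the origin. Writing $\Delta$ for the size of an atom, we have for $s>0$
\[ \Delta M(s)=\frac{\eta^2}2\sum_{0\le u\le s}\Delta U(u)\,\Delta M(s-u)\le\frac{\eta^2}2\big(U(0)\,\Delta M(s)+J(s)M(s-)\big), \]
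and this rearranges to \eqref{jump}.

Now suppose that $U(0)=0$ and that $U$ has a jump. Choose $s>0$ with $\Delta U(s)=J(s)>0$. For $r<s<t$ with $r,t\in I$, the variable $Y_{r,t}$ has the even moment generating function $M_t/M_r$, and its variance is at least $J(s)$. Since $x\mapsto\cosh\sqrt x$ is convex and increasing,
\[ \frac{M(t)}{M(r)}=\E[\cosh(\eta Y_{r,t})]\ge\cosh\big(\eta\sqrt{J(s)}\big)>1+\frac{\eta^2J(s)}2. \]
Letting $r\uparrow s$ and $t\downarrow s$ contradicts \eqref{jump}. Thus $U$ is continuous with $U(0)=0$. Each $Y_t$ is then a sum of independent mean zero variables whose variances can be made uniformly small, so it is infinitely divisible.
\end{proof}

Next we give a criterion for a limit family to be normal. It rests on the classical fact that a nonnormal infinitely divisible law cannot have very light tails \cite[Section 26]{Sato}.

\begin{lem}\label{3.2}
Suppose that $\alpha(c)\le Kc^\delta$ for some $\delta>0$ and all $c\le1$, or that we are in setting \textnormal{(A)} and $F$ has polynomial growth. Then there are $\sigma>0$ and $H\ge0$ such that
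\[ Y_t\sim\mathcal N(0,\sigma^2t^{2H}),\qquad\alpha(c)=c^H,\qquad W=_d\sigma T^HZ. \]
The pair $(\sigma,H)$ is determined by the laws of $W$ and $T$.
\end{lem}

\begin{proof}
By Lemmas \ref{2.1}(e) and \ref{3.1}, each $Y_t$ is infinitely divisible. We claim that $\Lambda_t(\eta)$ grows at most polynomially in $\eta$. Under the second hypothesis, this is \eqref{upper} with $c=1$. Under the first, fix $\eta_0>0$ with $F(\eta_0)<\infty$ and apply \eqref{upper} with $c=(\eta_0/(K\eta))^{1/\delta}$ for large $\eta$.

If $Y_t$ has Gaussian variance $\kappa_t$ and L\'{e}vy measure $\nu_t$, then
\begin{equation}\label{LK}
\Lambda_t(\eta)=\kappa_t\eta^2+2\int(\cosh(\eta x)-1)\,\nu_t(dx).
\end{equation}
Polynomial growth forces $\nu_t=0$. As $\ell(Y_t)=0$, we have $Y_t\sim\mathcal N(0,U(t))$.

Lemma \ref{2.1}(c) now says that $U(cT)$ and $\alpha(c)^2U(T)$ have the same Laplace transform. Two nondecreasing functions of $T$ with the same law agree almost surely, so for every $c>0$,
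\begin{equation}\label{scale}
U(ct)=\alpha(c)^2U(t)
\end{equation}
for almost every $t$ with respect to the law of $T$. Since $W$ is nondegenerate, Fubini's theorem provides one $t$ with $U(t)>0$ for which \eqref{scale} holds for Lebesgue almost every $c$. As $U$ is monotone and $\alpha$ is continuous and positive, $U$ is continuous and positive on $(0,\infty)$. Hence \eqref{scale} holds for all $c>0$ and all $t>0$ in the support of $T$.

Let $u(x)=\log U(e^x)$. The numbers $h$ for which $u(x+h)-u(x)$ does not depend on $x$ form a closed subgroup of $\mathbb R$. By \eqref{scale}, it contains $\log(t/t')$ for all positive $t,t'$ in the support of $T$. It is thus uncountable, and so equals $\mathbb R$. Therefore $u$ is affine, which gives the stated formulas. Finally, if $\sigma T^HZ=_d\tilde\sigma T^{\tilde H}Z$, then the same reasoning gives $\sigma T^H=\tilde\sigma T^{\tilde H}$ almost surely, whence $(\sigma,H)=(\tilde\sigma,\tilde H)$.
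\end{proof}

The main step is to show that a nonconstant $\alpha$ must grow like a power along some sequence. For this we need an elementary inequality. It says that if a logarithmic moment generating function does not increase too quickly, then it is controlled by the variance.

\begin{lem}\label{3.3}
Let $V$ be a finite sum of independent symmetric variables $V_j$, and let $\Lambda(\eta)=\log\E[e^{\eta V}]$. Let $\eta,\varepsilon>0$ and $\eta'=(1+\varepsilon)\eta$. Suppose that $\E[e^{\eta'V_j}]\le A$ for all $j$ and that $\Lambda(\eta')\le L\Lambda(\eta)$, where $A,L\ge1$. Then
\[ \Lambda(\eta)\le2(2AL)^{1/\varepsilon}\,\eta^2\Var(V). \]
\end{lem}

\begin{proof}
For $y\ge0$ we have $\sinh((1+\varepsilon)y)\ge e^{\varepsilon y}\sinh y$. Squaring, with $y=|x|/2$, gives $\cosh((1+\varepsilon)x)-1\ge e^{\varepsilon|x|}(\cosh x-1)$. We also have $\cosh x-1\le x^2e^{|x|}$. Using the first bound when $e^{\varepsilon|x|}\ge1/\theta$ and the second otherwise, we find that for $\theta\in(0,1)$,
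\[ \cosh x-1\le\theta\big(\cosh((1+\varepsilon)x)-1\big)+\theta^{-1/\varepsilon}x^2. \]
Put $x=\eta V_j$, take expectations, and sum over $j$. Since $\log u\le u-1\le A\log u$ for $1\le u\le A$, the result is
\[ \Lambda(\eta)\le\theta A\,\Lambda(\eta')+\theta^{-1/\varepsilon}\eta^2\Var(V). \]
Now take $\theta=1/(2AL)$.
\end{proof}

\begin{prop}\label{3.4}
If $\alpha$ is not constant, then $\displaystyle\limsup_{c\to\infty}\frac{\log\alpha(c)}{\log c}>0$.
\end{prop}

\begin{proof}
By \eqref{var}, it suffices to show that $\limsup_{t\to\infty}\log U(t)/\log t>0$.

We first prove a counterpart to \eqref{upper}: for any real $y<F(\alpha(c)\eta)$, there is a $t\in I$ with
\begin{equation}\label{lower}
2\Lambda_t(\eta)\ge y+\tfrac12R(t/c)-2.
\end{equation}
In setting (A), \eqref{LK} gives $\Lambda_t(\eta)\ge\eta^2U(t)$, so $\eta|\E[Y_t]|\le1+\Lambda_t(\eta)$ by \eqref{mean}. In setting (B) we have $\E[Y_t]=0$. In either case, \eqref{mix} and \eqref{mean} yield
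\[ e^{F(\alpha(c)\eta)}\le\E\left[e^{1+2\Lambda_{cT}(\eta)}\right]. \]
Since $T$ is atomless, $R(T)\sim\textrm{Exponential}(1)$. If \eqref{lower} failed for every $t$, the right side would be at most $e^{y-1}\E[e^{R(T)/2}]=2e^{y-1}<e^y$, which is impossible.

Choose $c_1,c_2,\varepsilon>0$ with $(1+\varepsilon)\alpha(c_1)<\alpha(c_2)$, and write $\alpha_i=\alpha(c_i)$ and $\eta'=(1+\varepsilon)\eta$. Let $\eta_*=\sup\{\eta:F(\eta)<\infty\}$. We will use \eqref{upper} with $c_1$ and $\eta'$, and \eqref{lower} with $c_2$ and $\eta$.

\smallskip
\emph{Case 1: $\eta_*<\infty$.} Fix $\eta$ with $\alpha_1\eta'<\eta_*<\alpha_2\eta$. By \eqref{upper},
\[ \Lambda_t(\eta)\le\Lambda_t(\eta')\le K(1+R(t))\qquad\text{for all }t\in I. \]
As $F(\alpha_2\eta)=\infty$, we may let $y\to\infty$ in \eqref{lower}. This produces a sequence of times $t\to\infty$ along which $\Lambda_t(\eta)\ge R(t)/K$. Along this sequence, $\Lambda_t(\eta')\le K\Lambda_t(\eta)$.

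We apply Lemma \ref{3.3} to the symmetrization of $Y_t$. In setting (A), splitting it into a large number of identically distributed pieces allows $A=2$. In setting (B) we have $\eta_*=\sqrt2$, so $\eta'^2U(0)\le\eta'^2\alpha_1^2<2$. Fix $t_0\in I$. By \eqref{jump}, the jumps of the monotone function $s\mapsto\log M_s(\eta')$ on $[t_0,t]$ are at most $\log(1+KU(t))$. Hence $[t_0,t]$ has a finite partition, with points in $I$, on which all increments of this function are at most $1+\log(1+KU(t))$. The symmetrizations of $Y_{t_0}$ and of the corresponding variables $Y_{s,s'}$ allow $A=K(1+U(t))^2$. In both settings we conclude that
\[ t^{\delta_0}\le R(t)\le K\Lambda_t(\eta)\le K(1+U(t))^{1+2/\varepsilon} \]
along our sequence, as required.

\smallskip
\emph{Case 2: $\eta_*=\infty$.} This occurs only in setting (A). For each large $\eta$, choose $t=t(\eta)$ as in \eqref{lower} with $y=F(\alpha_2\eta)-1$, and put $Q=F(\alpha_2\eta)+R(t)$. Since $F$ increases to infinity and $\alpha_1\eta'<\alpha_2\eta$, the bounds \eqref{lower} and \eqref{upper} give
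\[ Q/K\le\Lambda_t(\eta)\le\Lambda_t(\eta')\le KQ, \]
with $K$ independent of $\eta$. Lemma \ref{3.3} with $A=2$ now shows that $Q\le K\eta^2U(t)$.

Suppose that $\limsup_{s\to\infty}\log U(s)/\log s\le0$. By \eqref{tail}, $U(s)\le K(1+R(s))^{1/2}$ for all $s$. Thus $Q\le K\eta^2Q^{1/2}$, and so $F(\alpha_2\eta)\le Q\le K\eta^4$ for all large $\eta$. By Lemma \ref{3.2}, $\alpha(c)=c^H$ and $U(s)=\sigma^2s^{2H}$. As $\alpha$ is not constant, $H>0$, and this contradicts our supposition.
\end{proof}

\section{Random Sums}

Proposition \ref{3.4} says that a nonconstant limit family grows polynomially at large times, and Lemma \ref{3.2} says that polynomial decay at small times forces normality. To connect the two, we recenter at a scale which is preceded by a long period of growth. Such scales are the P\'{o}lya peaks of the theory of regular variation \cite{DrSh,BGT}. We then show that once the partial sums have entered the normal regime, they cannot leave it.

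\begin{proof}[Proof of Theorems \ref{1.1} and \ref{1.2}]
Sufficiency is \eqref{transfer}. For necessity in Theorem \ref{1.1}, we may rescale $a$ so that $2b^2=1$. Thus we are in setting (A) or setting (B).

\smallskip
\emph{Step 1: the slowly varying case.} Suppose that $\alpha\equiv1$ in every limit family. Then $a\in\RV_0$ by Lemma \ref{2.1}(c). Fix a limit family. By \eqref{var}, $U$ is bounded. For $s<t$ in $I$, applying \eqref{lip} to $Y_s$ and $Y_s+Y_{s,t}-\E[Y_{s,t}]$ gives $\E[Y_{s,t}]^2\le2\Var(Y_{s,t})$. Hence
\begin{equation}\label{cauchy}
\E[Y_{s,t}^2]\le3\,(U(t)-U(s)).
\end{equation}
It follows that the law of $Y_t$ converges in the quadratic Wasserstein metric both as $t\to0$ and as $t\to\infty$. Letting $c\to0$ and $c\to\infty$ in $Y_{cT}=_dW$ shows that both limits are the law of $W$. So $U$ is constant, and \eqref{cauchy} gives $Y_t=_dW$ for all $t\in I$. By Lemma \ref{2.1}(a) and (d), $S(\lambda_k)/a(\lambda_k)\dto W$. Since every sequence has such a subsequence, (ii) holds.

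\smallskip
\emph{Step 2: finding a normal limit.} Suppose instead that some limit family has nonconstant $\alpha$. Put $g(u)=\log a(e^u)$. For $\delta,L>0$, call $w$ a \emph{$(\delta,L)$-peak} if
\[ g(w-v)\le g(w)-\delta v+1\qquad\text{for all }v\in[0,L]. \]
Suppose that $w_j$ is a $(\delta,L_j)$-peak, where $w_j\to\infty$ and $L_j\to\infty$. Every limit family along $e^{w_j}$ satisfies $\alpha(c)\le ec^\delta$ for $c\le1$. By Lemma \ref{3.2}, each of them has $\alpha(c)=c^H$, where $H\ge\delta$ is determined by $W$ and $T$. Therefore
\begin{equation}\label{peak}
g(w_j+v)-g(w_j)\longrightarrow Hv\qquad\text{locally uniformly in }v\in\mathbb R.
\end{equation}

Such peaks exist for some $\delta>0$. Indeed, Proposition \ref{3.4} provides $\delta>0$ and $v_j\to\infty$ with $\log\alpha(e^{v_j})\ge2\delta v_j$. By Lemma \ref{2.1}(c), we can choose $u_j\to\infty$ so that $g$ is bounded on $[u_j,u_j+v_j]$ and $g(u_j+v_j)-g(u_j)\ge2\delta v_j-1$. Let $w_j$ be a point of this interval at which $g(u)-\delta u$ is within $1$ of its supremum. Then $w_j$ is a $(\delta,w_j-u_j)$-peak, and
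\[ g(w_j)-g(u_j)\ge\delta v_j-2\longrightarrow\infty. \]
If $w_j-u_j$ were bounded along a subsequence, this would contradict Lemma \ref{2.1}(c). Thus $w_j-u_j\to\infty$, and \eqref{peak} holds with some $H>0$.

\smallskip
\emph{Step 3: persistence.} Since \eqref{peak} holds for \emph{every} sequence of $(H/2,L_j)$-peaks with $w_j,L_j\to\infty$, there are $L$ and $u_0$ such that every $(H/2,L)$-peak $w\ge u_0$ satisfies
\[ |g(w+v)-g(w)-Hv|\le\tfrac12\min(H,1)\qquad\text{for all }v\in[0,1]. \]
For such a $w$, the function $h(u)=g(u)-Hu/2$ satisfies
\[ h(w+1)\ge h(w),\qquad h(w+v)\le h(w+1)+1\quad\text{for }v\in[0,1]. \]
Consequently, if $w\ge u_0$ is an $(H/2,L')$-peak with $L'\ge L$, then $w+1$ is an $(H/2,L'+1)$-peak.

By \eqref{peak}, the points $w_j$ of Step 2 are $(H/2,L)$-peaks for large $j$. Fix one of them, $w\ge u_0$. By induction, $w+n$ is an $(H/2,L+n)$-peak for every $n$. So \eqref{peak} holds along the sequence $w+n$. As this sequence has bounded gaps, $a\in\RV_H$.

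Every limit family now has $\alpha(c)=c^H$. By Lemma \ref{3.2}, every limit family has $Y_t\sim\mathcal N(0,\sigma^2t^{2H})$, with the same $\sigma$, and $W=_d\sigma T^HZ$. Lemma \ref{2.1}(a) and (d) give $S_n/a(n)\dto\mathcal N(0,\sigma^2)$, so (i) holds. In setting (B) we have $W=_dT^{1/2}Z$, so the uniqueness in Lemma \ref{3.2} shows that $\sigma=1$ and $H=\frac12$.
\end{proof}

\begin{rem*}
The self-decomposability of the Laplace law \cite{KKP} supplies examples showing that the theorems are sharp. Let $0=b_0<b_1<\cdots$, and let $X_n$ equal $0$ with probability $(b_{n-1}/b_n)^2$ and be $\Lap(0,b_n)$ otherwise. Its characteristic function is $(1+b_{n-1}^2\xi^2)/(1+b_n^2\xi^2)$, so $S_n\sim\Lap(0,b_n)$ and the central limit theorem fails.

Taking $b_n=\log(n+1)$ realizes alternative (ii). Taking $b_n=n^H$ and $a(\lambda)=\lambda^H$ with $H>0$ gives centered, infinitesimal summands for which neither alternative holds, and the random sums converge to $W=T^HV$ with $V\sim\Lap(0,1)$. For exponential $T$, we have $\E[e^{|W|^\gamma}]<\infty$ whenever $\gamma<1/(1+H)$. As $H$ can be arbitrarily small, no stretched exponential moment suffices in Theorem \ref{1.2}. For bounded $T$ the same limit has an exponential moment, so a lower bound on the tail of $T$ is also needed.
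\end{rem*}

R\'{e}nyi \cite{Ren} showed that geometric sums of i.i.d. positive variables with finite mean are asymptotically exponential, and Pek\"{o}z and R\"{o}llin \cite{PeRo} obtained error bounds under weaker hypotheses. Theorem \ref{1.1} yields the converse for arbitrary independent nonnegative summands, and here no centering is required.

\begin{cor}\label{4.1}
Let $X_1,X_2,\ldots$ be independent and nonnegative, and let $N_\lambda$ be geometric. Then $S_{N_\lambda}/a(\lambda)\dto\textnormal{Exponential}(1)$ if and only if either
\begin{itemize}
\item[(i)] $a\in\RV_1$ and $S_n/a(n)\to1$ in probability, or
\item[(ii)] $a\in\RV_0$ and $S_n/a(n)\dto\textnormal{Exponential}(1)$.
\end{itemize}
\end{cor}

\begin{proof}
Let $Z_1,Z_2,\ldots$ be standard normal variables, independent of each other and of everything else. The variables $X_n^{1/2}Z_n$ are independent and symmetric, and their partial sums $\widetilde S_n$ satisfy $\E[e^{i\xi\widetilde S_n}]=\E[e^{-\xi^2S_n/2}]$. The same identity holds with $N_\lambda$ in place of $n$. Apply Theorem \ref{1.1} to $\widetilde S_n$, with norming $a^{1/2}$ and $2b^2=1$, and use the continuity theorem for Laplace transforms.
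\end{proof}

We conclude with summands of finite variance. Toda \cite{Tod} obtains the Laplace limit when $B_n^2/n$ has a positive limit, $\Var(X_n)=o(n^\gamma)$ for some $\gamma<1$, and
\[ \lim_{p\to0}\sum_{n=1}^\infty p(1-p)^{n-1}\,\E\big[X_n^2;|X_n|\ge\varepsilon p^{-1/2}\big]=0\qquad\text{for all }\varepsilon>0. \]
Under the first hypothesis, the last one is equivalent to Lindeberg's condition. To see this, split the sum at $n=K/p$: the factors $(1-p)^{n-1}$ are bounded below on the first part, and the second part has upper limit $O(e^{-K})$. Thus Theorem \ref{1.3} shows that Toda's last hypothesis is necessary, and it describes all the growth rates of $B_n$ that are compatible with a Laplace limit under the variance normalization.

\begin{proof}[Proof of Theorem \ref{1.3}]
Condition (C2) holds with $a=v$, and
\[ v(\lambda)^2=\sum_{n=1}^\infty\Var(X_n)\,(1-1/\lambda)^{n-1}. \]
By Karamata's Tauberian theorem for power series \cite[Section XIII.5]{Fel}, for $\rho\ge0$ we have $v^2\in\RV_\rho$ if and only if $B_n^2$ is regularly varying of index $\rho$, and then $v(n)^2\sim\Gamma(1+\rho)B_n^2$. For $\rho\in\{0,1\}$ this says that $v(n)\sim B_n$. Alternative (ii) of Theorem \ref{1.1} is therefore alternative (ii) here.

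If $B_n^2$ is regularly varying of index $1$, then $B_n\to\infty$ and $B_{n-1}/B_n\to1$, so $\max_{i\le n}\Var(X_i)/B_n^2\to0$. By the classical Lindeberg--Feller theorem \cite[Section XV.6]{Fel}, $S_n/B_n\dto\mathcal N(0,1)$ is then equivalent to Lindeberg's condition. This identifies alternative (i). Finally, if $B_n^2\sim2b^2n$, then $v(\lambda)^2\sim2b^2/p$ and (ii) is excluded, which gives the last assertion.
\end{proof}

\end{document}
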